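\documentclass{amsart}

\begin{document}

\title[The Nyquist rate on the Heisenberg group]{The Nyquist rate for reconstruction of Paley-Wiener functions on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find the exact range of bandwidths in Pesenson's uniqueness and reconstruction theorem on the Heisenberg group $H_m$. Let $\Gamma_j$ be the integer lattice dilated by $2^j$. Functions whose sub-Laplacian spectrum lies in $[0,\omega]$ are determined by their values on $\Gamma_j$ if and only if $4^j\omega\le 2\pi$ for $m=1$ and $4^j\omega\le 4\pi$ for $m\ge2$. They are all limits of their interpolating splines if and only if $4^j\omega\le 2\pi$ for $m=1$ and $4^j\omega\le\pi^2$ for $m\ge2$. Thus splines can diverge on a uniqueness set. The range of stable sampling is found as well.

The results extend to a family of product lattices in every dimension. For large $m$ we find the exact range of stable sampling and of spline reconstruction for every lattice.
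\end{abstract}

{\bf 1.} Our aim is to decide exactly how dense a lattice in the Heisenberg group $H_m$ must be if Paley-Wiener functions are to be recovered from their values on it. Following Schoenberg's use of splines on the line [17], Pesenson [14, Theorem 7], [15] showed that every $f\in PW_\omega(D)$ is determined by its values on a sufficiently fine dyadic lattice $\Gamma_j$, and is the limit of the splines which interpolate these values. His condition has the form $2^j<(c_0\omega)^{-4m-4}$. F\"uhr and Gr\"ochenig [9] proved stable sampling under a dilation invariant condition, which for $\Gamma_j$ says that $4^j\omega$ is less than an unspecified constant. We show (Corollary 10) that the following conditions are necessary and sufficient.
$$
\begin{array}{l|c|c}
 & m=1 & m\ge2\\ \hline
\text{uniqueness} & 4^j\omega\le2\pi & 4^j\omega\le4\pi\\
\text{convergence of splines} & 4^j\omega\le2\pi & 4^j\omega\le\pi^2\\
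\text{stable sampling} & 4^j\omega<2\pi & 4^j\omega\le\pi^2
\end{array}
$$
Theorem 8 gives the answer for a family of product lattices, and Theorem 9 treats all lattices when $m$ is large.

The reduction of sampling on $H_1$ to Gabor frames of Hermite functions is due to F\"uhr [8], and those frames were characterized by Gr\"ochenig and Lyubarskii [10]; see also Abreu [1]. Our uniqueness statement follows rather directly from their work. The other statements need three new facts: a bound which is uniform in the order of the Hermite functions (Lemma 5), a bound for general lattices in high dimension (Lemma 6), and a divergence theorem (Theorem 7). The two bounds start from Janssen's use of Poisson summation [11], which is applied to a single Hermite function in [4]. Lemma 5 is related by duality to the disjoint disc condition for multiple interpolation in [3], but here the discs are allowed to touch. For Gaussian frames on general lattices see Luef and Wang [13].

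We write $z\cdot w=\sum z_pw_p$ and $(z,w)=\mathrm{Re}\,z\cdot\bar w$ for $z,w\in\mathbb C^m$. The group $H_m=\mathbb R\times\mathbb C^m$ has the product
$$(t,z)(t',z')=(t+t'+2\,\mathrm{Im}\,z\cdot\bar z',\ z+z'),$$
and its sub-Laplacian is $D=-\sum_1^{2m}X_p^2$, where
$$X_p=\partial_{x_p}+2y_p\partial_t,\qquad X_{m+p}=\partial_{y_p}-2x_p\partial_t,\qquad z_p=x_p+iy_p,\quad 1\le p\le m.$$
A lattice in $H_m$ is a discrete cocompact subgroup. It has the form
$$\Gamma=\{(\tau_z+cn,z):z\in\Lambda,\ n\in\mathbb Z\},$$
where $c>0$, the $\tau_z$ are real, and $\Lambda$ is a lattice in $\mathbb C^m$ with $4\,\mathrm{Im}\,z\cdot\bar z'\in c\mathbb Z$ for $z,z'\in\Lambda$. Let $|\Lambda|$ be the covolume of $\Lambda$. Let $\ell$ be the length of a shortest nonzero vector of $\Lambda^*=\{\xi:(\xi,z)\in2\pi\mathbb Z\text{ for }z\in\Lambda\}$. Put
$$T=8\pi/c,\qquad \omega_E=\ell^2/4 .$$
The number $\omega_E$ is the critical bandwidth of $\Lambda$ for the Euclidean Laplacian.

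We call $\Gamma$ {\it split} if $\Lambda=\Lambda_1\times\dots\times\Lambda_m$ with $\Lambda_p\subset\mathbb C$, and $c\le\max(m,2)\,a$, where $a=\max_p|\Lambda_p|$. The condition on $c$ is automatic for $m\ge4$, and for $m=1$ it excludes only $c=4a$. For a split lattice we put
$$\omega_U=2\pi\min(m,2)/a .$$
The lattice $\Gamma_j=4^j\mathbb Z\times(2^j\mathbb Z+2^ji\mathbb Z)^m$ is split, with $a=c=4^j$ and $\omega_E=\pi^24^{-j}$.
\bigskip

{\bf 2.} The space $PW_\omega=PW_\omega(D)$, $\omega>0$, is the range of the spectral projection $1_{[0,\omega]}(D)$ in $L^2(H_m)$. Let $S^{2k}$ be the domain of $D^k$. Throughout, $k\ge k_0$ is an integer, where $k_0$ is the least integer greater than $(m+1)/2$. By the subelliptic Sobolev embedding [6], the restriction $Rf=f|_\Gamma$ satisfies $\|Rf\|_{l_2}\le C\|(I+D)^{k_0}f\|$, as in [14, Lemma 5]. Since $(1+x)^{k_0}\le(1+\omega)^{k_0}(x/\omega)^k$ for $x\ge\omega$, it follows that
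\begin{equation}\label{tail}
\|g''\|+\|Rg''\|\le C\omega^{-k}\|D^kg\|,\qquad g''=1_{(\omega,\infty)}(D)g,\quad g\in S^{2k},
\end{equation}
with $C$ independent of $k$. We call $\Gamma$ a {\it uniqueness set} for $PW_\omega$ if $R$ is injective on this space, and a {\it sampling set} if $\|f\|\le C\|Rf\|$ on it. Put $U^{2k}=\{g\in S^{2k}:Rg=0\}$.

THEOREM 1. If $\Gamma$ is a sampling set for $PW_\omega$, then there is a $C$ independent of $k$ such that
$$\|g\|\le C\omega^{-k}\|D^kg\|,\qquad g\in U^{2k}.$$

PROOF. Write $g=g'+g''$ with $g'\in PW_\omega$. Then $\|g'\|\le C\|Rg'\|=C\|Rg''\|$, and \eqref{tail} applies. Theorem 1 is proved.

Every lattice is a sampling set for small $\omega$ by [9], so $\|D^kg\|$ is a complete norm on $U^{2k}$. Hence for $f\in S^{2k}$ there is a unique function $s_kf\in S^{2k}$ which minimizes $\|D^ku\|$ subject to $Ru=Rf$. This is the spline of [14]. The operator $s_k$ is linear and bounded on $S^{2k}$, and
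\begin{equation}\label{orth}
\langle D^ks_kf,D^kg\rangle=0\quad(g\in U^{2k}),\qquad \|D^ks_kf\|^2+\|D^k(f-s_kf)\|^2=\|D^kf\|^2 .
\end{equation}
If $\Gamma$ is a sampling set for $PW_\omega$, Theorem 1 gives
\begin{equation}\label{rate}
\|f-s_kf\|\le C\omega^{-k}\|D^kf\|,\qquad f\in S^{2k}.
\end{equation}
Since $D$ has no eigenvalues, the right side tends to zero for every $f\in PW_\omega$.

Next we take the Fourier transform in the central variable,
$$f_b(z)=(8\pi)^{-1/2}\int f(t,z)e^{-ibt/4}dt,\qquad \|f\|^2=\int\|f_b\|^2db .$$
It turns $D$ into a family of operators $D_b$ in $L^2(\mathbb C^m)$, and the horizontal vector fields, multiplied by $-i$, into the self-adjoint operators
$$\Pi_\xi=-i\partial_\xi+\tfrac b2\,\mathrm{Im}\,z\cdot\bar\xi,\qquad [\Pi_\xi,\Pi_\eta]=ib\,\mathrm{Im}\,\bar\xi\cdot\eta,\qquad \xi,\eta\in\mathbb C^m.$$
Complex conjugation interchanges $D_b$ and $D_{-b}$, so we may take $b>0$. With $A_p=-2i(\partial/\partial\bar z_p+bz_p/4)$ we have
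$$[A_p,A_q^*]=2b\delta_{pq},\qquad \Pi_\xi=\tfrac12(\bar\xi\cdot A+\xi\cdot A^*),\qquad D_b=\sum A_p^*A_p+mb .$$
By the Stone-von Neumann theorem, $D_b$ is a multiple of the harmonic oscillator, with eigenvalues $(2n+m)b$, $n\ge0$. The standard facts about it which we use can be found in [7]. Let $E_b(\omega)$ be the range of $1_{[0,\omega]}(D_b)$, and let $E_{b,n}=E_b((2n+m)b)$. If $M_\xi$ is multiplication by $e^{i(\xi,z)}$, then
\begin{equation}\label{shift}
M_\xi^*\Pi_\eta M_\xi=\Pi_\eta+(\xi,\eta),\quad M_\xi^*AM_\xi=A+\xi,\quad M_\xi^*D_bM_\xi=D_b+2\Pi_\xi+|\xi|^2 .
\end{equation}

A function $f\in L^2(H_m)$ lies in $PW_\omega$ exactly when $f_b\in E_b(\omega)$ for almost all $b$. In that case $f_b=0$ for $|b|>\omega/m$, and Parseval's identity for Fourier series gives
\begin{equation}\label{fibre}
\|Rf\|^2=\frac1c\int_{-T/2}^{T/2}\sum_{z\in\Lambda}\Big|\sum_{\nu\in\mathbb Z}e^{i\nu T\tau_z/4}f_{b+\nu T}(z)\Big|^2db .
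\end{equation}
Write $\|u\|_\Lambda^2=\sum_{z\in\Lambda}|u(z)|^2$. If $\omega\le mT/2$, only $\nu=0$ occurs in \eqref{fibre}. Then $\Gamma$ is a uniqueness set exactly when restriction to $\Lambda$ is injective on almost every $E_b(\omega)$. It is a sampling set exactly when $\|u\|\le C\|u\|_\Lambda$ on almost every $E_b(\omega)$, with a single constant $C$. For arbitrary $\omega$, if injectivity fails for a set of $b$ of positive measure, then a measurable choice of vectors in the kernels gives a nonzero $f\in PW_\omega$ which vanishes on $\mathbb R\times\Lambda$.
\bigskip

{\bf 3.} This section contains the estimates in the spaces $E_b(\omega)$.

LEMMA 2. Let $u\in E_b(\omega)$ and $v\in E_b(\omega')$. For every natural $N$ and $\xi\ne0$,
$$|\langle M_\xi u,v\rangle|\le\Big(\frac{\sqrt{\omega+2Nb}+\sqrt{\omega'+2Nb}}{|\xi|}\Big)^N\|u\|\,\|v\| .$$
Moreover, for every $\xi_0\in\mathbb C^m$,
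\begin{equation}\label{poisson}
|\Lambda|\sum_{z\in\Lambda}(M_{\xi_0}u)(z)\overline{v(z)}=\sum_{\xi\in\xi_0+\Lambda^*}\langle M_\xi u,v\rangle .
\end{equation}

PROOF. For a unit vector $\sigma$, the operator $\Pi_\sigma$ maps $E_b(\omega)$ into $E_b(\omega+2b)$, and $\|\Pi_\sigma u\|^2\le\langle D_bu,u\rangle$. Therefore
\begin{equation}\label{mom}
\|\Pi_\sigma^pu\|\le(\omega+2Nb)^{p/2}\|u\|,\qquad 0\le p\le N.
\end{equation}
If $\sigma=\xi/|\xi|$, the $N$-fold commutator of $\Pi_\sigma$ with $M_\xi$ is $|\xi|^NM_\xi$. Expanding it and using \eqref{mom}, we get the inequality. For Schwartz functions, \eqref{poisson} is Poisson's formula. Such functions are dense in $E_b(\omega)$, and the inequality with $N>2m$ allows passage to the limit. Lemma 2 is proved.

LEMMA 3. Let $m=1$, $|\Lambda|=a$, and $\lambda_n(b)=\inf\{\|u\|^2_\Lambda:u\in E_{b,n},\ \|u\|=1\}$.

a) The function $\lambda_n$ is continuous for $b>0$, and is positive exactly when $(n+1)ab<2\pi$.

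b) If $(n+1)ab>2\pi$, some nonzero $u\in E_{b,n}$ vanishes on $\Lambda$.

PROOF. A dilation replaces $(b,\Lambda)$ by $(2\pi,\sqrt{b/2\pi}\,\Lambda)$. Up to a reflection and a unimodular factor, the windowed Fourier transform with the Hermite window $(h_0,\dots,h_n)$ maps $L^2(\mathbb R,\mathbb C^{n+1})$ unitarily onto $E_{2\pi,n}$, see [1]. By [10, Theorem 1.1], the time-frequency shifts of this window along a lattice $L$ form a frame if and only if $(n+1)|L|<1$. By [5, Theorem 3.6], frame operators formed with any two Schwartz windows depend continuously on the lattice in operator norm. This gives a).

For b) we use the usual dimension count. The unitary operators $u(z)\mapsto e^{ib\,\mathrm{Im}(z\bar w)/2}u(z-w)$, $w\in\Lambda$, act both on $E_{b,n}$ and on $l_2(\Lambda)$, and restriction intertwines the two actions. If restriction is injective, the isometry $V$ in its polar decomposition also intertwines them. The translates of $g=V^*\delta_0$ then form a Parseval frame of $E_{b,n}$, and $\|g\|\le1$. So $\sum_w|g(z-w)|^2$ is the diagonal value $(n+1)b/2\pi$ of the reproducing kernel. Integration over a cell of $\Lambda$ gives $(n+1)ab\le2\pi$. Lemma 3 is proved.

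The constants in Lemma 3 give no control as $b\to0$ and $n\to\infty$. The next two lemmas supply it, for any $m$.

LEMMA 4. Fix $\rho>0$ and $N$. For all sufficiently small $b$ and all unit vectors $\sigma$,
$$\|1_{[\rho,\infty)}(\Pi_\sigma)v\|^2\le\tfrac15\|v\|^2,\qquad v\in E_b(\rho^2+2Nb).$$

PROOF. The operator $D_b$ is the sum of $H_\sigma=\Pi_\sigma^2+\Pi_{i\sigma}^2$ and a nonnegative operator which commutes with $H_\sigma$. So the $H_\sigma$-spectrum of $v$ lies in $[0,\rho^2+2Nb]$. The pair $(\Pi_\sigma,H_\sigma)$ is a multiple of the pair $(\sqrt b\,x,\,bH)$ in $L^2(\mathbb R)$, where $H=x^2-d^2/dx^2$. Put $r=\rho/\sqrt b$ and $\chi=1_{[r,\infty)}(x)$. For $\theta>0$, the best constant in the lemma is at most the trace of $\chi e^{\theta(r^2+2N-H)}\chi$. By Mehler's formula this trace is
$$\frac{e^{\theta(r^2+2N)}}{\sqrt{2\pi\sinh2\theta}}\int_r^\infty e^{-x^2\tanh\theta}dx\le\frac{e^{2N\theta+r^2(\theta-\tanh\theta)}}{2r\tanh\theta\,\sqrt{2\pi\sinh2\theta}} .$$
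Choose $\theta$ with $r^2\theta^3=3/2$. As $r\to\infty$, the right side tends to $\sqrt{e/(24\pi)}<1/5$. Lemma 4 is proved.

LEMMA 5. For every lattice $\Lambda\subset\mathbb C^m$ there is a $b_0>0$ such that
$$|\Lambda|\,\|u\|_\Lambda^2\ge\tfrac1{10}\|u\|^2,\qquad u\in E_b(\omega_E),\quad 0<b\le b_0 .$$

PROOF. Put $\rho=\ell/2$. Let $b\to0$ along a sequence, and let $u=u_b$ be unit vectors in $E_b(\rho^2)$. By \eqref{poisson}, and since $2/\sqrt5<9/10$, it suffices to show that along a subsequence
\begin{equation}\label{goal}
\limsup\sum_{\xi\in\Lambda^*\setminus0}|\langle M_\xi u,u\rangle|\le2/\sqrt5 .
\end{equation}
By Lemma 2, the terms with $|\xi|>\ell$ contribute at most $\sum_{|\xi|>\ell}(\ell/|\xi|)^N$ in the limit, for every $N>2m$. Letting $N\to\infty$, we see that they contribute nothing.

The functions $\eta\mapsto\langle e^{i\Pi_\eta}u,u\rangle$ are locally equicontinuous, because $\|\Pi_\eta u\|\le\rho|\eta|$. The cocycle in the Weyl relations tends to $1$ as $b\to0$. So a subsequence converges to a continuous positive definite function, which is the Fourier transform of a probability measure $\mu$ on $\mathbb C^m$. By L\'evy's continuity theorem and \eqref{mom},
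\begin{equation}\label{meas}
\|F(\Pi_\sigma)u\|^2\to\int|F((\sigma,\zeta))|^2d\mu(\zeta)
\end{equation}
for every unit vector $\sigma$ and every continuous $F$ of polynomial growth. In particular $\int(\sigma,\zeta)^{2N}d\mu\le\rho^{2N}$ for all $N$ and $\sigma$. Hence $\mu$ is supported in the ball $|\zeta|\le\rho$.

Let $\xi=2\rho\sigma$ be a shortest vector of $\Lambda^*$. Put $q(x)=((\rho+x)/2\rho)^N$ and $v_\pm=q(\pm\Pi_\sigma)u$, so that $v_\pm\in E_b(\rho^2+2Nb)$. By \eqref{shift},
$$\langle M_\xi u,u\rangle-\langle M_\xi v_-,v_+\rangle=\langle F(\Pi_\sigma)M_\xi u,u\rangle,\qquad F(x)=1-q(x)q(2\rho-x).$$
Since $F(\rho)=0$, we can write $F=F_++F_-$ with continuous $F_\pm$, where $F_+=0$ for $x\le\rho$ and $F_-=0$ for $x\ge\rho$. The difference above is bounded by $\|F_+(\Pi_\sigma)u\|+\|F_-(\Pi_\sigma+2\rho)u\|$, which tends to zero by \eqref{meas}. Next we split the spectrum of $\Pi_\sigma$ at $\rho$ and use Lemma 4. For small $b$,
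$$|\langle M_\xi v_-,v_+\rangle|\le\|v_-\|\,\|1_{[\rho,\infty)}(\Pi_\sigma)v_+\|+\|1_{[\rho,\infty)}(\Pi_{-\sigma})v_-\|\,\|v_+\|\le\frac{\|v_-\|^2+\|v_+\|^2}{\sqrt5}.$$
Letting first $b\to0$ and then $N\to\infty$, we obtain
$$\limsup|\langle M_\xi u,u\rangle|\le\big(\mu\{\xi/2\}+\mu\{-\xi/2\}\big)/\sqrt5 .$$
Summation over the shortest vectors gives \eqref{goal}. Lemma 5 is proved.

In high dimension the remaining values of $b$ can be handled without any product structure.

LEMMA 6. There is an $m_0$ with the following property. For $m\ge m_0$ and $n\ge0$ there is a $\kappa=\kappa(m,n)<1$ such that for every lattice $\Lambda\subset\mathbb C^m$
$$|\Lambda|\,\|u\|^2_\Lambda\ge(1-\kappa)\|u\|^2,\qquad u\in E_{b,n},\quad (2n+m)b\le\omega_E .$$

PROOF. We first show that for all large $m$
\begin{equation}\label{theta}
\sum_{\xi\in\Lambda^*\setminus0}e^{-m(|\xi|^2/\ell^2-1)}\le e^{0.6m}.
\end{equation}
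Kabatiansky and Levenshtein [12] proved that, for fixed $0<\phi\le\pi/3$, a set of unit vectors in $\mathbb R^d$ with mutual angles at least $\phi$ has at most $(\sin\frac\phi2)^{-d}2^{-0.599d+o(d)}$ elements. We apply this to shells, as in [16]. Normalize $\ell=1$. The angle $\phi$ between two lattice points of the shell $r\le|\xi|\le r+\delta$ satisfies $1\le\delta^2+4(r+\delta)^2\sin^2\frac\phi2$. So for fixed $r\ge1$ and $0<\delta<1$ the shell has at most
$$\big(2^{0.802}(r+\delta)^2/(1-\delta^2)\big)^me^{o(m)}$$
points. Now $2^{0.802}<e^{0.56}$ and $r^2e^{1-r^2}\le1$. Covering $1\le|\xi|\le3$ by finitely many shells of a small fixed width, we bound this part of the sum by $e^{0.58m}$ for large $m$. By comparison of volumes, the rest is at most $\sum_{r\ge3}((2r+3)^2e^{1-r^2})^m\le1$. This proves \eqref{theta}.

We now drop the normalization of $\ell$ and dilate so that $b=1$. Put
$$t=\sqrt{m/(2n+m)},\qquad q=\frac{1-t}{1+t},\qquad \mathcal N=\frac{D_1-m}2 .$$
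Then $\ell^2\ge4m/t^2$. We can write $u=q^{\mathcal N/2}v$ with $\|v\|^2\le q^{-n}\|u\|^2$; for $n=0$ we read $0^0=1$. By \eqref{shift} and the commutation relations,
$$|\langle M_\xi u,u\rangle|\le e^{-t|\xi|^2/2}\|e^{t\Pi_\xi/2}u\|\,\|e^{-t\Pi_\xi/2}u\|,\qquad \|e^{t\Pi_\xi/2}u\|^2=e^{t^2|\xi|^2/4}\|e^{t\bar\xi\cdot A/2}u\|^2 .$$
Pairing $\xi$ with $-\xi$, we get
\begin{equation}\label{B}
\sum_{\xi\in\Lambda^*\setminus 0}|\langle M_\xi u,u\rangle|\le\sum_{\xi\in\Lambda^*\setminus0}\|B_\xi v\|^2,\qquad B_\xi=e^{(t^2/8-t/4)|\xi|^2}e^{t\bar\xi\cdot A/2}q^{\mathcal N/2}.
\end{equation}

To compute $\|B_\xi B_\eta^*\|$ we use the Bargmann space with weight $e^{-|w|^2}$, in which $A=\sqrt2\,\partial_w$ and $A^*=\sqrt2\,w$. With $\alpha=t\bar\xi/\sqrt2$ and $\beta=t\bar\eta/\sqrt2$, the operator $G=e^{t\bar\xi\cdot A/2}q^{\mathcal N}e^{t\eta\cdot A^*/2}$ acts by
$$GF(w)=e^{q\bar\beta\cdot(w+\alpha)}F(q(w+\alpha)).$$
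Let $W_yF(w)=e^{\bar y\cdot w-|y|^2/2}F(w-y)$ be the unitary translations. Then $G$ is a scalar multiple of $W_xq^{\mathcal N}W_{-y}$, where $x-qy=q\beta$ and $y-qx=q\alpha$. So $\|G\|$ is the maximum of $|\langle GW_y1,W_x1\rangle|$ over all $x,y$. That is,
$$\log\|G\|=\max_{x,y}\Big(q\,(x+\alpha,y+\beta)-\frac{|x|^2+|y|^2}2\Big)=\frac{q|\alpha+\beta|^2}{4(1-q)}-\frac{q|\alpha-\beta|^2}{4(1+q)} .$$
Consequently
$$\|B_\xi B_\eta^*\|=\exp\Big(-\frac t8(|\xi|^2+|\eta|^2)-\frac{t(1-t^2)}{16}|\xi-\eta|^2\Big).$$

The norm of $\sum B_\xi^*B_\xi$ equals that of the operator matrix $(B_\xi B_\eta^*)$. By Schur's test with the weights $e^{-t|\xi|^2/8}$, it is at most
$$\sup_{\xi\in\Lambda^*\setminus0}\ \sum_{\eta\in\Lambda^*\setminus0}e^{-t|\eta|^2/4-t(1-t^2)|\xi-\eta|^2/16}\le e^{-m/t}\Big(1+e^{0.6m-m(1-t^2)/(4t)}\Big).$$
Here we separated the term $\eta=\xi$. For the other terms we used $|\xi-\eta|\ge\ell$, the inequality $t|\eta|^2/4\ge m/t+m(|\eta|^2/\ell^2-1)$, and \eqref{theta}.

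Finally, $2n=m(1-t^2)/t^2$ and $(1-t^2)\,\mathrm{artanh}\,t\le t-2t^3/3$. These give $q^{-n}e^{-m/t}\le e^{-2mt/3}$. Also $\frac14-0.6t+\frac5{12}t^2\ge\frac1{30}$. So the sums in \eqref{B} are at most $\kappa\|u\|^2$, where
$$\kappa=e^{-x}+e^{-y},\qquad x=2mt/3,\quad y=m/(30t).$$
For $m\ge7$ we have $xy\ge1$, and hence $\kappa<\frac1{1+x}+\frac1{1+y}\le1$. An application of \eqref{poisson} finishes the proof of Lemma 6.
\bigskip

{\bf 4.} We now prove the main results. The first says that splines cannot work beyond the Euclidean bandwidth, whether or not the samples determine the function.

THEOREM 7. Let $\Gamma$ be any lattice with $\omega_E<mT$, and let $\omega>\omega_E$. Then the norm of $s_k:PW_\omega\to L^2(H_m)$ tends to infinity as $k\to\infty$. In particular, for any sequence $k\to\infty$, the splines $s_kf$ are unbounded for all $f$ in a dense $G_\delta$ subset of $PW_\omega$.

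PROOF. The second statement follows from the first by the Banach-Steinhaus theorem. To prove the first we may decrease $\omega$, so let $\omega_E<\omega<\omega'<\min(2\omega_E,mT)$. Suppose that the norms are bounded along a sequence of $k$. All limits below are taken along this sequence or its subsequences.

Let $\eta$ be a shortest vector of $\Lambda^*$. Choose $0<\varepsilon\le1/10$ so that the vectors
$$\xi_\pm=(\pm\tfrac12+i\varepsilon)\eta$$
satisfy $\omega_0:=|\xi_\pm|^2<\omega$. For $\eta'\in\Lambda^*\setminus\{0,-\eta\}$ the parallelogram law gives $|\eta/2+\eta'|^2\ge3\ell^2/4$. Hence all points $\zeta\ne\xi_\pm$ of $\xi_++\Lambda^*$ satisfy $|\zeta|^2>\ell^2/2>\omega'$. Define $\gamma>0$ and intervals $I_k$ by
$$\gamma^2\varepsilon\ell^2=2\pi,\qquad I_k=\Big(\frac{\gamma\omega_0}{4k}\Big)^2\Big[1,1+\frac1k\Big].$$

In the rest of this proof $\Pi_\xi$ denotes the operator for $b=1$. Put $V_b\varphi(z)=b^{m/2}\varphi(\sqrt b\,z)$ and $U_\pm=M_{\xi_\pm}V_b$. These operators are unitary, and by \eqref{shift}
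\begin{equation}\label{conj}
U_\pm^*D_bU_\pm=\omega_0+2\sqrt b\,\Pi_{\xi_\pm}+bD_1 .
\end{equation}
Let $g$ be the unit vector proportional to $e^{-|z|^2/4}$. Define $f\in PW_\omega$ by $f_b=1_{[0,\omega]}(D_b)U_+g$ for $b\in I_k$, and $f_b=0$ otherwise. Then $\|f\|^2\le|I_k|$. By \eqref{conj}, $\|f_b-U_+g\|\to0$ uniformly on $I_k$.

{\it Choice of $b$.} Put $u=s_kf$, $u''=1_{(\omega',\infty)}(D)u$ and $h=u-u''-f$. Then $h\in PW_{\omega'}$ and $Rh=-Ru''$. By \eqref{tail} and \eqref{orth},
$$\|u''\|+\|Rh\|\le C(\omega/\omega')^k\|f\| .$$
Since $\omega'<mT$, only $\nu=0$ occurs in \eqref{fibre} for the function $h$ when $b\in I_k$ and $k$ is large. Thus
$$\int_{I_k}\Big(\|u_b\|^2+(\omega'/\omega)^{2k}\big(\|u_b''\|^2+\|h_b\|_\Lambda^2\big)\Big)db\le C|I_k| .$$
For every Schwartz function $\phi$ on $\mathbb C^m$, the function $(M_{\xi_+}-M_{\xi_-})\phi$ vanishes on $\Lambda$. Multiply it by a Schwartz function of $t$ and use the product as a test function in \eqref{orth}. Letting $\phi$ run over a countable dense set, we find that for almost all $b$ and all $\phi$
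\begin{equation}\label{EL}
\langle u_b,D_b^{2k}M_{\xi_+}\phi\rangle=\langle u_b,D_b^{2k}M_{\xi_-}\phi\rangle .
\end{equation}
So we can choose $b=b(k)\in I_k$ such that \eqref{EL} holds, $\|u_b\|\le C$, $\|u_b''\|\to0$ and $\|h_b\|_\Lambda\to0$. Note that $4k\sqrt b/\omega_0\to\gamma$. After passing to a subsequence, $U_\pm^*u_b$ converge weakly to some $w_\pm\in L^2(\mathbb C^m)$. Also $U_+^*f_b\to g$, while $U_-^*f_b=M_{\eta/\sqrt b}\,g+o(1)$ tends weakly to zero.

{\it The limit of the interpolation condition.} Let $\varphi$ be a Schwartz function in some $E_{1,n}$. By \eqref{poisson},
$$|\Lambda|\sum_{z\in\Lambda}h_b(z)\overline{U_+\varphi(z)}=\sum_{\zeta\in\xi_++\Lambda^*}\langle h_b,M_\zeta V_b\varphi\rangle .$$
The left side tends to zero, because $\|V_b\varphi\|_\Lambda^2$ is a bounded Riemann sum. We have $h_b\in E_b(\omega')$, $\|h_b\|\le C$ and $V_b\varphi\in E_b((2n+m)b)$. By Lemma 2, the terms with $\zeta\ne\xi_\pm$ contribute at most $C\sum(\sqrt{\omega'}/|\zeta|)^N$ in the limit, for every $N>2m$. Therefore they contribute nothing. Such $\varphi$ are dense, and we conclude that
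\begin{equation}\label{sum}
w_++w_-=g .
\end{equation}

{\it The limit of \eqref{EL}.} Let $\mathcal G$ be the set of multiples of the Gaussians $e^{\alpha\cdot z+\beta\cdot\bar z-|z|^2/4}$, $\alpha,\beta\in\mathbb C^m$. We claim that
\begin{equation}\label{exp}
U_\pm^*(D_b/\omega_0)^{2k}U_\pm\varphi\to e^{\gamma\Pi_{\xi_\pm}}\varphi\quad\text{in }L^2,\qquad\varphi\in\mathcal G .
\end{equation}
Put $Y_k=2k\,U_\pm^*(D_b/\omega_0-1)U_\pm$. By \eqref{conj}, $Y_k\to\gamma\Pi_{\xi_\pm}$ on the Schwartz space, and hence in the strong resolvent sense. The operator in \eqref{exp} is $(1+Y_k/2k)^{2k}$, and $Y_k\ge-2k$. The functions $(1+y/2k)_+^{2k}$ are bounded by $e^y$ and converge to $e^y$ uniformly on every half-line $y\le L$. The part of the spectrum above $L$ contributes at most $e^{-L}\|e^{2Y_k}\varphi\|$. So it suffices to show that $\|e^{2Y_k}\varphi\|$ is bounded.

The function $U_\pm\varphi$ is a joint eigenvector of $A_1,\dots,A_m$, with eigenvalue $\zeta_0=\xi_\pm+O(\sqrt b)$. In such a state, $(D_b-mb)/2b$ has the Poisson distribution with mean $|\zeta_0|^2/2b$. With $x=8k/\omega_0=O(b^{-1/2})$ we get
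$$\|e^{2Y_k}\varphi\|^2=\|\varphi\|^2\exp\Big(x(mb-\omega_0)+\frac{|\zeta_0|^2}{2b}(e^{2bx}-1)\Big)=O(1).$$
This proves \eqref{exp}. Taking $\phi=V_b\varphi$ in \eqref{EL}, we obtain
\begin{equation}\label{rel}
\langle w_+,e^{\gamma\Pi_{\xi_+}}\varphi\rangle=\langle w_-,e^{\gamma\Pi_{\xi_-}}\varphi\rangle,\qquad\varphi\in\mathcal G .
\end{equation}

{\it The contradiction.} The set $\mathcal G$ is invariant under $e^{y\Pi_\xi}$ for all complex $y$, and the Weyl relations extend to these operators on $\mathcal G$ by analytic continuation. Since $[\Pi_{\xi_-},\Pi_{\xi_+}]=-i\varepsilon\ell^2$, our choice of $\gamma$ gives
$$e^{\gamma\Pi_{\xi_-}}e^{-\gamma\Pi_{\xi_+}}=e^{i\gamma^2\varepsilon\ell^2/2}e^{-\gamma\Pi_\eta}=-e^{-\gamma\Pi_\eta}\quad\text{on }\mathcal G .$$
Now \eqref{sum} and \eqref{rel} imply that
$$\langle g,\psi\rangle=\langle w_-,(I-e^{-\gamma\Pi_\eta})\psi\rangle,\qquad\psi\in\mathcal G .$$
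Take $\psi=e^{iy\Pi_\eta}g$ with $y$ real. Let $\mathcal E$ be the spectral measure of $\Pi_\eta$, and put $\mu=\langle\mathcal E(\cdot)g,g\rangle$ and $\mu'=\langle\mathcal E(\cdot)w_-,g\rangle$. Uniqueness of the Fourier transform gives $d\mu(x)=(1-e^{-\gamma x})\,d\mu'(x)$. As $\mu'$ has finite variation, $|1-e^{-\gamma x}|^{-1}$ is $\mu$-integrable. But $\mu$ is a normal distribution, so the integral diverges at $x=0$. Theorem 7 is proved.

THEOREM 8. Let $\Gamma$ be a split lattice in $H_m$, $m\ge1$.

a) $\Gamma$ is a uniqueness set for $PW_\omega$ if and only if $\omega\le\omega_U$.

b) $\Gamma$ is a sampling set for $PW_\omega$ if and only if $\omega\le\omega_E$ and $\omega<\omega_U$.

c) The splines $s_kf$ converge to $f$ in $L^2(H_m)$ for every $f\in PW_\omega$ if and only if $\omega\le\min(\omega_E,\omega_U)$. The same is true along any fixed sequence $k\to\infty$.

PROOF. The condition on $c$ says that $\omega_U\le mT/2$. Discs of radius $\ell/2$ centered at the points of $\Lambda_p^*$ do not overlap, so $\omega_E<4\pi/a$. Hence $\omega_E<mT$, and Theorem 7 applies. Also $\omega_E<\omega_U$ if $m\ge2$. Note that
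\begin{equation}\label{inf}
\omega_U=\inf_{n\ge0}\frac{2\pi(2n+m)}{(n+1)a}.
\end{equation}
The space $E_{b,n}$ is contained in the tensor product of $m$ copies of the corresponding planar space. By Lemma 3a), for each $n$ we therefore have $\|u\|\le C\|u\|_\Lambda$ on $E_{b,n}$, uniformly for $b$ in compact subsets of $0<b<2\pi/((n+1)a)$.

a) Let $\omega\le\omega_U$. For almost all $b\in(0,\omega/m)$ we have $E_b(\omega)=E_{b,n}$ with $(2n+m)b<\omega$. Then $(n+1)ab<2\pi$ by \eqref{inf}, and uniqueness follows.

Let $\omega>\omega_U$. By \eqref{inf}, there are an $n$ and an interval of $b$ on which $(n+1)ab>2\pi$ and $(2n+m)b<\omega$. Choose $p$ with $|\Lambda_p|=a$. Take the function of $z_p$ given by Lemma 3b), and multiply it by $\prod_{q\ne p}e^{-b|z_q|^2/4}$. The product lies in $E_b(\omega)$ and vanishes on $\Lambda$. So uniqueness fails.

b) Let $\omega\le\omega_E$ and $\omega<\omega_U$. Lemma 5 covers $b\le b_0$. For $b\ge b_0$ only finitely many $n$ occur. For each of them, the inequality $(2n+m)b\le\omega$ keeps $b$ a positive distance below $2\pi/((n+1)a)$. So $\Gamma$ is a sampling set.

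Sampling fails for $\omega>\omega_U$ by a), and for $\omega>\omega_E$ by \eqref{rate} and Theorem 7. In the remaining case $\omega=\omega_U\le\omega_E$ we have $m=1$. Then sampling fails because $\lambda_0(b)\to0$ as $b\to2\pi/a$, by Lemma 3a).

c) Necessity follows from a) and Theorem 7. Sufficiency follows from b) and \eqref{rate}, except when $m=1$ and $\omega=\omega_U\le\omega_E$. In this case we have convergence on the dense subspace $\bigcup_{\omega'<\omega}PW_{\omega'}$, so it is enough to bound $s_k$ on $PW_\omega$ uniformly in $k$.

Let $\Theta$ be the operator which multiplies $f_b$ by $\mathrm{dist}(b,T\mathbb Z)$. It commutes with $D$, and $\Theta\le D$. The operator $s_k$ commutes with translation by $(c,0)$, and hence with all bounded Borel functions of $\Theta$. Write $f\in PW_\omega$ as $f_1+f_2$, where $f_1=1_{[0,\omega/2]}(\Theta)f$.

Since $\omega\le T/2$, functions of $PW_\omega$ in the range of $1_{[0,\omega/2]}(\Theta)$ involve only $|b|\le\omega/2$. There $(2n+1)|b|\le\omega$ implies $(n+1)|b|\le2\omega/3$. So these functions satisfy a sampling inequality, by the argument in b). The proof of Theorem 1 then applies to $f_1-s_kf_1$ and gives $\|f_1-s_kf_1\|\le C\|f_1\|$.

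The function $f_2$ involves only $\omega/2<|b|\le\omega$, where $n=0$. Thus $Df_2=\Theta f_2$, and
$$\|s_kf_2\|\le\|D^k\Theta^{-k}s_kf_2\|=\|D^ks_k\Theta^{-k}f_2\|\le\|D^k\Theta^{-k}f_2\|=\|f_2\| .$$
Theorem 8 is proved.

THEOREM 9. For all sufficiently large $m$ and every lattice $\Gamma$ in $H_m$, the following conditions are equivalent:

a) $\Gamma$ is a sampling set for $PW_\omega$;

b) $s_kf\to f$ in $L^2(H_m)$ for every $f\in PW_\omega$;

c) $\omega\le\ell^2/4$.

PROOF. Since $4\,\mathrm{Im}\,z\cdot\bar z'\in c\mathbb Z$ on $\Lambda$, we have $iT\Lambda\subset\Lambda^*$. Together with $|\Lambda||\Lambda^*|=(2\pi)^{2m}$, this gives $|\Lambda^*|\le(2\pi T)^m$. By Blichfeldt's theorem [2], a packing of equal balls in $\mathbb R^{2m}$ has density at most $(m+1)2^{-m}$. Hence $(\pi\omega_E)^m/m!\le(m+1)(\pi T)^m$, that is,
\begin{equation}\label{blich}
\omega_E\le((m+1)!)^{1/m}\,T .
\end{equation}
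So $\omega_E\le mT/2$ for large $m$. Now a) implies b) by \eqref{rate}, and b) implies c) by Theorem 7. Assume c). Lemma 5 gives a uniform lower bound for $b\le b_0$. Lemma 6 gives one for the finitely many $n$ which occur when $b\ge b_0$. This proves a), and Theorem 9 is proved.

For the lattices of [14] we obtain the following.

COROLLARY 10. For $\Gamma=\Gamma_j$, each condition in the table of Section 1 is necessary and sufficient. If $m\ge2$, then
$$\|f-s_kf\|\le C\,(4^j/\pi^2)^k\|D^kf\|,\qquad f\in S^{2k},$$
where $C$ depends only on $m$, and $\pi^2$ cannot be replaced by a larger number. If $m=1$, such an estimate holds with any positive number less than $2\pi$ in place of $\pi^2$, and with no number greater than $2\pi$.

PROOF. The table is Theorem 8. The estimates are \eqref{rate}, and dilation shows that $C$ does not depend on $j$. Conversely, an estimate of the form \eqref{rate} implies convergence of the splines on $PW_\omega$, so Theorem 8c) shows that the numbers cannot be increased. Corollary 10 is proved.
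\bigskip

{\bf 5.} We end with two remarks. First, for $m\ge2$ and $\pi^2<4^j\omega\le4\pi$, every $f\in PW_\omega$ is determined by its values on $\Gamma_j$, and yet the splines of a generic $f$ are unbounded in $L^2(H_m)$. Thus uniqueness and reconstruction, which are proved under a single condition in [14], have different ranges of validity.

Second, the problem is settled here for split lattices in every dimension, but only in part for the others. By \eqref{blich} and Theorem 7, the condition $\omega\le\ell^2/4$ is necessary for sampling and for convergence of splines on every lattice in $H_m$, $m\ge3$. We have proved its sufficiency for all lattices only when $m$ is large, and we have not computed how large. Some restriction on $m$ is needed, since the condition is not sufficient for $\Gamma_j$ in $H_1$. For lattices which are not split, we have not found the uniqueness threshold, nor the sampling threshold in low dimensions. These questions are tied to the open problem of describing multivariate Gaussian Gabor frames [13].
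\bigskip

\begin{center}{\it References}\end{center}

1. L. D. Abreu, Sampling and interpolation in Bargmann-Fock spaces of polyanalytic functions, Appl. Comput. Harmon. Anal. 29 (2010), 287-302.

2. H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, Math. Ann. 101 (1929), 605-608.

3. A. Borichev, A. Hartmann, K. Kellay, X. Massaneda, Geometric conditions for multiple sampling and interpolation in the Fock space, Adv. Math. 304 (2017), 1262-1295.

4. M. Faulhuber, I. Shafkulovska, I. Zlotnikov, Asymptotic safety regions for Gabor frames generated by Hermite functions, arXiv:2609.01296.

5. H. G. Feichtinger, N. Kaiblinger, Varying the time-frequency lattice of Gabor frames, Trans. Amer. Math. Soc. 356 (2004), 2001-2023.

6. G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161-207.

7. G. B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.

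8. H. F\"uhr, Simultaneous estimates for vector-valued Gabor frames of Hermite functions, Adv. Comput. Math. 29 (2008), 357-373.

9. H. F\"uhr, K. Gr\"ochenig, Sampling theorems on locally compact groups from oscillation estimates, Math. Z. 255 (2007), 177-194.

10. K. Gr\"ochenig, Yu. Lyubarskii, Gabor (super)frames with Hermite functions, Math. Ann. 345 (2009), 267-286.

11. A. J. E. M. Janssen, Duality and biorthogonality for Weyl-Heisenberg frames, J. Fourier Anal. Appl. 1 (1995), 403-436.

12. G. A. Kabatiansky, V. I. Levenshtein, Bounds for packings on a sphere and in space, Problems Inform. Transmission 14 (1978), 1-17.

13. F. Luef, X. Wang, Gaussian Gabor frames, Seshadri constants and generalized Buser-Sarnak invariants, Geom. Funct. Anal. 33 (2023), 778-823.

14. I. Pesenson, Reconstruction of Paley-Wiener functions on the Heisenberg group, in Voronezh Winter Mathematical Schools, Amer. Math. Soc., 1998, 207-216; arXiv:1108.5628.

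15. I. Pesenson, Sampling of Paley-Wiener functions on stratified groups, J. Fourier Anal. Appl. 4 (1998), 271-281.

16. X. Pujol, D. Stehl\'e, Solving the shortest lattice vector problem in time $2^{2.465n}$, Cryptology ePrint Archive, Report 2009/605.

17. I. J. Schoenberg, Cardinal Spline Interpolation, SIAM, Philadelphia, 1973.

\end{document}
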